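\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hb}{\mathcal{H}}
\newcommand{\vv}{\mathbf{V}}

\title{The Sibirsky Ideal Is Prime: A Proof by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jarrah, Laubenbacher and Romanovski proved that the Sibirsky ideal, which
defines the symmetry component of the center variety of a planar polynomial
system, is prime. We give a proof whose only computation is the expansion of one
product. Adding a system to its mirror image and averaging over all mirrors
multiplies every monomial, modulo the ideal, by a positive integer, and this
embeds the quotient ring in a domain. The proof uses no Gr\"obner bases and no
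facts about binomial, lattice or toric ideals. It also yields the dimension of
the symmetry component and the algorithm that computes its equations.
\end{abstract}

\section{Introduction}

The center problem goes back to Poincar\'e, who showed that a singular point of
a real planar polynomial system with nonzero purely imaginary eigenvalues is
surrounded by closed orbits exactly when the system has a suitable local
analytic first integral. Dulac carried the question over to complex systems. An
account of this history, and of the background recalled here, is given in
\cite{RS}.

The systems in question can be written as
\begin{equation}\label{sys}
\dot x= x-\sum_{i=1}^{l} a_{p_iq_i}x^{p_i+1}y^{q_i},\qquad
\dot y=-y+\sum_{i=1}^{l} b_{q_ip_i}x^{q_i}y^{p_i+1},
\end{equation}
where the $(p_i,q_i)$ are distinct pairs of integers with $p_i\ge-1$, $q_i\ge0$
and $p_i+q_i\ge1$. The coefficient vectors in $\C^{2l}$ for which (\ref{sys})
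has an analytic first integral $xy+\cdots$ form the \emph{center variety}. We
abbreviate $a_i=a_{p_iq_i}$ and $b_i=b_{q_ip_i}$, and call these two
coefficients \emph{resonant} if $p_i=q_i$.

Let $R=\C[a,b]$ be the polynomial ring in the $2l$ coefficients, and let
$f\mapsto\bar f$ be the $\C$-algebra automorphism that exchanges $a_i$ and
$b_i$ for every $i$. Give $a_i$ the bidegree $(p_i,q_i)$ and $b_i$ the bidegree
$(q_i,p_i)$. Let $\M$ be the monoid of all monomials whose bidegree is $(k,k)$
for some $k\ge0$. The \emph{weight} $w(m)$ of a monomial $m$ is the first entry
of its bidegree minus the second, so that
\[
w(a_i)=w_i,\qquad w(b_i)=-w_i,\qquad\text{where } w_i=p_i-q_i .
\]
The two entries of a bidegree have a nonnegative sum, and therefore
\begin{equation}\label{M}
\M=\{m\mid w(m)=0\}.
\end{equation}

\begin{defin}
The \emph{Sibirsky ideal} of (\ref{sys}) is
\[
I_{sym}=\langle\, m-\bar m\mid m\in\M\,\rangle\subset R .
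\]
Its variety $\vv(I_{sym})$ is known as the \emph{symmetry component}.
\end{defin}

The equations $m=\bar m$ come from Sibirsky's study \cite{Sib} of real systems
with an axis of symmetry. The set they define lies in the center variety
\cite{JLR}. The main results of Jarrah, Laubenbacher and Romanovski
\cite[Theorems 2 and 3]{JLR} describe it for every family (\ref{sys}).

\begin{teo}\label{prime}
$I_{sym}$ is a prime ideal of $\C[a,b]$.
\end{teo}

\begin{teo}\label{dim}
The variety $\vv(I_{sym})$ has dimension $l$ when every coefficient of
(\ref{sys}) is resonant, and dimension $l+1$ in all other cases.
\end{teo}

The original proof identifies $I_{sym}$ with the kernel of a monomial map. It
shows that this kernel is generated by binomials, and then determines which
binomials it contains. Romanovski \cite{R} followed the same plan with a more
economical monomial map. Gra\v si\v c, Jarrah and Romanovski \cite{GJR} showed
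directly that $I_{sym}$ is a lattice ideal and related it to Lawrence liftings
\cite[Chapter 7]{St}.

In this paper we give a proof that needs neither of the two steps. We map
$R/I_{sym}$ to a domain by a substitution that is not monomial, and observe that
taking a constant term undoes the substitution up to nonzero scalars. This is
Theorem \ref{ker}, and its proof is the whole proof of Theorem \ref{prime}. The
rest of Section 2 derives Theorem \ref{dim} and the algorithm of \cite{JLR}.
Section 3 explains the geometry of the argument and compares it with the earlier
ones, and Section 4 gives an example. The statements are all known; the
contribution is the proof.

\section{An Averaging Operator for the Symmetry Component}

In this section the $p_i$ and $q_i$ may be arbitrary integers, with $\M$ defined
by (\ref{M}). We write $I=I_{sym}$. Define a $\C$-algebra homomorphism
$\psi:R\to R[t,t^{-1}]$ by
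\[
\psi(z)=z+t^{w(z)}\,\bar z
\qquad\text{for each variable } z\in\{a_1,\dots,a_l,b_1,\dots,b_l\}.
\]

\begin{teo}\label{ker}
$\ker\psi=I$. Hence $R/I$ embeds in the domain $R[t,t^{-1}]$, and $I$ is prime.
\end{teo}

\begin{proof}
Since $\psi(z)=t^{w(z)}\psi(\bar z)$ for every variable, we have
$\psi(m)=t^{w(m)}\psi(\bar m)$ for every monomial. So $\psi$ vanishes on $I$,
and there is a well-defined $\C$-linear map
\[
T:R/I\longrightarrow R/I,\qquad
T(f+I)=\bigl(\text{coefficient of $t^0$ in }\psi(f)\bigr)+I .
\]
Write a monomial as a product of variables, $m=z_1\cdots z_n$, repetitions
allowed, and multiply out:
\begin{equation}\label{exp}
\psi(m)=\sum_{J\subset\{1,\dots,n\}}t^{w(v_J)}\,u_J\,\bar v_J,
\qquad u_J=\prod_{j\notin J}z_j,\quad v_J=\prod_{j\in J}z_j .
\end{equation}
If $w(v_J)=0$, then $u_J\bar v_J\equiv u_Jv_J=m \pmod I$, by the definition of
$I$. Thus $T$ multiplies $m+I$ by the number of such sets $J$. This number is
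positive, because the empty set is one of them.

The classes of monomials span $R/I$, so some of them form a basis. In that basis
$T$ is diagonal with nonzero entries, hence injective. If $\psi(f)=0$, then
$T(f+I)=0$, and so $f\in I$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{prime} and \ref{dim}]
Theorem \ref{prime} is part of Theorem \ref{ker}. For Theorem \ref{dim}, put
$s_i=\psi(b_i)$, so that $\psi(a_i)=t^{w_i}s_i$. The dimension of $\vv(I)$ is
the transcendence degree of the field of fractions of $R/I\cong\psi(R)$, which
is
\[
\C(s_1,\dots,s_l,\,t^{w_1},\dots,t^{w_l}).
\]
The elements $s_1,\dots,s_l,t$ are algebraically independent, since setting
$a_1=\dots=a_l=0$ turns them into $b_1,\dots,b_l,t$. The transcendence degree is
therefore $l$ if every $w_i$ is zero, and $l+1$ otherwise.
\end{proof}

We now recover the two statements on which the algorithm of \cite{JLR} rests.
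The first concerns the monomial map used there.

\begin{cor}[{cf.\ \cite[Theorem 4]{JLR}}]\label{phi}
The ideal $I$ is the kernel of the homomorphism
$\phi:R\to\C[y_1,\dots,y_l,t_1^{\pm1},t_2^{\pm1}]$ given by
\[
\phi(a_i)=y_it_1^{p_i}t_2^{q_i},\qquad \phi(b_i)=y_it_1^{q_i}t_2^{p_i}.
\]
\end{cor}

\begin{proof}
The identity $\phi(m)=(t_1/t_2)^{w(m)}\phi(\bar m)$ gives $I\subset\ker\phi$.
The substitution $t_1=t$, $t_2=1$, $y_i=t^{-p_i}a_i+t^{-q_i}b_i$ turns $\phi$
into $\psi$, so $\ker\phi\subset\ker\psi=I$.
\end{proof}

The second concerns the \emph{Hilbert basis} $\Hb$ of $\M$. This is the set of
elements $h\ne1$ of $\M$ that are not products of two elements of
$\M\setminus\{1\}$. It is closed under conjugation, and it generates $\M$ by
induction on the degree. By (\ref{M}), if one element of $\M$ divides another in
$R$, the quotient lies in $\M$. So no element of $\Hb$ divides another, and
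$\Hb$ is finite by Dickson's lemma.

\begin{teo}[{cf.\ \cite[Theorem 5]{JLR}, \cite[Section 3.1]{GJR}}]\label{hb}
For any term order, the reduced Gr\"obner basis of $I$ is
\[
G=\{\,h-\bar h\mid h\in\Hb,\ h>\bar h\,\}.
\]
The set $\Hb$ consists of the monomials occurring in $G$ and the products
$a_ib_i$ with $w_i\neq0$.
\end{teo}

\begin{proof}
Let $m$ be the leading monomial of a nonzero $f\in I$. By (\ref{exp}), the term
$t^0m$ has a positive coefficient in $\psi(m)$. As $\psi(f)=0$, it must also
occur in $\psi(m')$ for some other monomial $m'$ of $f$. By (\ref{exp}) again,
$m'=uv$ and $m=u\bar v$ with $v\in\M$. From $m>m'$ we get $\bar v>v$. When
$\bar v$ is written as a product of elements of $\Hb$, some factor $h$ must
therefore satisfy $h>\bar h$. This $h$ divides $m$, so $G$ is a Gr\"obner basis.
It is reduced, because the monomials occurring in it are distinct elements of
$\Hb$.

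The elements of $\Hb$ that do not occur in $G$ are those with $h=\bar h$. Such
an $h$ is divisible by some $a_ib_i\in\M$, and hence equals it. Finally,
$a_ib_i\in\Hb$ exactly when $w_i\ne0$.
\end{proof}

This justifies the Symmetry Component Algorithm of \cite{JLR}. One computes the
reduced Gr\"obner basis of $\ker\phi$ by elimination. It generates $I_{sym}$ by
Corollary \ref{phi}, and Theorem \ref{hb} reads off the Hilbert basis from it.

We close the section with three remarks on the formulations in \cite{JLR}.
\begin{enumerate}
\item The binomials $m-\bar m$, $m\in\M$, are also used there to generate an
ideal of the subalgebra $\C[\M]$. Taking components of weight zero shows that
this ideal is $I\cap\C[\M]$, so it too is prime.
\item Corollary \ref{phi} is stated there for arbitrary integers $p_i,q_i$, with
the condition $k\ge0$ kept in the definition of $\M$. The condition is automatic
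when all $p_i+q_i\ge0$, and in particular for every system (\ref{sys}). In
general it has to be dropped, as in (\ref{M}). For $l=1$ and $p_1=q_1=-1$ it
would give the zero ideal, although $a_1-b_1\in\ker\phi$.
\item The generating set of $\M$ given there includes $a_ib_i$ for all $i$. This
product is redundant when $w_i=0$, and it is omitted in that case in \cite{GJR}.
\end{enumerate}

\section{The Rotation Group and Reversible Systems}

The monomials in $\M$ are those invariant under the rotations
$(x,y)\mapsto(e^{i\theta}x,e^{-i\theta}y)$; see \cite{Sib,JLR}. The map $\psi$
comes from the reflections that accompany these rotations. For $t\in\C^*$,
consider the reflection $(x,y)\mapsto(t^{-1}y,tx)$ followed by reversal of time.
It carries the system (\ref{sys}) with coefficients $\xi=(a_i,b_i)_i$ to the one
with coefficients
\[
\sigma_t\xi=(t^{w_i}b_i,\ t^{-w_i}a_i)_i .
\]
Following \cite{R}, call a system \emph{time-reversible} if it is fixed by some
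$\sigma_t$. In this notation
\[
\psi(f)(\xi,t)=f(\xi+\sigma_t\xi),
\]
and the coefficient of $t^0$ in $\psi(f)$ is
\[
\frac1{2\pi}\int_0^{2\pi}f(\xi+\sigma_{e^{i\theta}}\xi)\,d\theta .
\]
Thus $T$ adds a system to its mirror image, evaluates $f$ on the sum, and
averages over the position of the mirror. The main theorem of \cite{R}, over
$\C$, follows at once.

\begin{cor}
$I_{sym}$ is the ideal of all polynomials that vanish on the time-reversible
systems. In particular, $\vv(I_{sym})$ is the Zariski closure of the set of
these systems.
\end{cor}

\begin{proof}
Since $\sigma_t$ is a linear involution, its fixed points are exactly the points
$\xi+\sigma_t\xi$. So $f$ vanishes on all time-reversible systems if and only if
$\psi(f)=0$. Now apply Theorem \ref{ker}.
\end{proof}

Let us compare the proof of Theorem \ref{ker} with its predecessors. The idea of
exhibiting $I_{sym}$ as the kernel of a map to a domain is from \cite{JLR}, and
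that of obtaining the map from the reversible systems is from \cite{R}. In both
papers the inclusion of the kernel in $I_{sym}$ takes three steps.
\begin{enumerate}
\item The kernel is shown to be generated by binomials, using elimination and
Gr\"obner bases.
\item A binomial in the kernel is reduced to one whose two monomials are
coprime.
\item The linear equations on the two exponent vectors are solved, which shows
that the monomials are conjugate and of weight zero.
\end{enumerate}
The shortest variant we know obtains the first step from \cite[Lemma 4.1]{St},
which says that the kernel of a monomial map is spanned by the binomials it
contains. The other two steps then become the computation of the lattice of a
Lawrence lifting and of the positive and negative parts of its vectors. In that
language Theorem \ref{hb} is a form of \cite[Theorem 7.1]{St}. The argument of
\cite[Section 3.1]{GJR} reaches the lattice ideal by way of the Hilbert basis, a
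reduced Gr\"obner basis, and the coprimality of the monomials in its elements.

None of these steps occurs in the proof of Theorem \ref{ker}. It treats one
monomial at a time and never asks when two monomials have the same image. The
only relations it needs are the defining ones, and the constant term in
(\ref{exp}) selects them by itself. Extracting a constant term is the classical
Reynolds operator of a torus, but we have not seen it used in this way for the
Sibirsky ideal. The proof does require positive integers to be nonzero. It
therefore works over $\C$, the setting of \cite{JLR}, and over any other field
of characteristic zero, whereas the binomial argument also works in positive
characteristic.

\section{An Application to Cubic Systems}

As an illustration, take the family with homogeneous cubic nonlinearities,
\begin{align*}
\dot x&=\phantom{-}x-a_{20}x^3-a_{11}x^2y-a_{02}xy^2-a_{-1,3}y^3,\\
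\dot y&=-y+b_{02}y^3+b_{11}xy^2+b_{20}x^2y+b_{3,-1}x^3 .
\end{align*}
The variables $a_{20},a_{11},a_{02},a_{-1,3}$ have weights $2,0,-2,-4$, and
their conjugates $b_{02},b_{11},b_{20},b_{3,-1}$ have the opposite weights. For
$m=a_{20}^2a_{02}$ we have
\[
\psi(m)=(a_{20}+t^2b_{02})^2(a_{02}+t^{-2}b_{20}).
\]
The coefficient of $t^0$ is
\[
a_{20}^2a_{02}+2a_{20}b_{02}b_{20}
=3m-2a_{20}\,(a_{20}a_{02}-b_{02}b_{20}),
\]
so $T$ multiplies the class of $m$ by $3$.

The Hilbert basis can be found by hand. Suppose that a monomial $m\ne1$ of
weight zero contains no variable of weight zero and no two variables of opposite
weights. Then its variables have weights $2$ and $-4$ only, or $-2$ and $4$
only. So the elements of $\Hb$ are the monomials whose variables have weights
$(0)$, $(2,-2)$, $(4,-4)$, $(2,2,-4)$ or $(-2,-2,4)$. By Theorems \ref{prime}
and \ref{hb}, the five binomials
\begin{gather*}
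a_{11}-b_{11},\qquad a_{20}a_{02}-b_{02}b_{20},\qquad
a_{20}^2a_{-1,3}-b_{02}^2b_{3,-1},\\
a_{20}b_{20}a_{-1,3}-b_{02}a_{02}b_{3,-1},\qquad
b_{20}^2a_{-1,3}-a_{02}^2b_{3,-1}
\end{gather*}
generate the prime ideal $I_{sym}$, and by Theorem \ref{dim} its variety has
dimension $5$. This is the ideal $J_3$ of \cite[Section 4]{JLR}. Its primality
is used there to show that the ideal of focus quantities of this family is
radical, which is the main step in bounding the cyclicity of the origin.

\begin{thebibliography}{9}

\bibitem{GJR}
M.~Gra\v si\v c, A.~S.~Jarrah and V.~G.~Romanovski,
\emph{Invariants and reversibility in polynomial systems of ODEs},
arXiv:2309.01817.

\bibitem{JLR}
A.~S.~Jarrah, R.~Laubenbacher and V.~Romanovski,
\emph{The center variety of polynomial differential systems},
arXiv:math/0009061. Published as \emph{The Sibirsky component of the center
variety of polynomial differential systems}, J.~Symbolic Comput.\ \textbf{35}
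(2003), 577--589. Numbers of theorems and sections refer to the arXiv version.

\bibitem{R}
V.~G.~Romanovski, \emph{Time-reversibility in 2-dim systems},
arXiv:math/0702478.

\bibitem{RS}
V.~G.~Romanovski and D.~S.~Shafer,
\emph{The Center and Cyclicity Problems: A Computational Algebra Approach},
Birkh\"auser, Boston, 2009.

\bibitem{Sib}
K.~S.~Sibirsky,
\emph{Algebraic Invariants of Differential Equations and Matrices} (in Russian),
Shtiintsa, Kishinev, 1976.

\bibitem{St}
B.~Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes},
University Lecture Series 8, American Mathematical Society, Providence, 1996.

\end{thebibliography}

\end{document}
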